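\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}} \newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}} \newcommand{\CP}{\mathcal{P}}


\begin{document}

\title[Heights of Ternary Cyclotomic Polynomials]{On the Set of Heights of Ternary Cyclotomic Polynomials with a Given Least Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(n)$ be the height of the cyclotomic polynomial $\Phi_n$. For every odd prime $p$ we determine the set of all values $A(pqr)$ with primes $p<q<r$. Bachman showed that this set contains $1,\dots,(p+1)/2$, and Bachman, Bao and Wu conjectured that it has no gaps. We show that it consists of the integers up to an explicit number $L(p)\sim2p/3$, together with an explicit list of further values. The conjecture is true for $p<61$. It is false for $p=61$, where $38$ is a height and $37$ is not, and it is false for infinitely many other primes.
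\end{abstract}

\maketitle

\section{Introduction}
The height $A(n)$ of the $n$th cyclotomic polynomial $\Phi_n$ is the largest absolute value of its coefficients. It equals 1 unless $n$ has at least three distinct odd prime factors, so the first interesting case is the ternary one. For an odd prime $p$, put
\[
\CH(p)\coloneqq\{A(pqr): p<q<r,\ q,r\text{ prime}\}\quad\text{and}\quad M(p)\coloneqq\max\CH(p).
\]
Gallot and Moree \cite{GM} showed that $M(p)\ge(2/3-o(1))p$. The bound $M(p)\le2p/3$ is due to Zhao and Zhang \cite{ZZ} and to Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{JMRSV}.

We are concerned with the question of which integers below $M(p)$ are heights. Moree and Ro\c{s}u \cite{MR} produced about $\sqrt p/2$ elements of $\CH(p)$ just above $p/2$. Kosyak, Moree, Sofos and Zhang \cite{KMSZ} showed that almost every positive integer lies in some $\CH(p)$. Bachman, Bao and Wu \cite{BBW} showed that one of any two consecutive positive integers does, and they proposed the following answer to our question (see also \cite[Conjecture 1]{Ba2}).

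\begin{conjecture}\label{Con}
If $p$ is an odd prime and $1\le h\le M(p)$, then $A(pqr)=h$ for some arbitrarily large primes $q$ and $r$.
\end{conjecture}

The main step towards it is a recent theorem of Bachman \cite[Theorem 2]{Ba2}.

\begin{theorem}[Bachman]\label{TB}
The assertion of Conjecture~\ref{Con} holds for $1\le h\le(p+1)/2$.
\end{theorem}

In this paper we determine $\CH(p)$ for every $p$. The full statement needs some notation and is given in the next section. Its consequences for the conjecture are as follows.

\begin{theorem}\label{TI}
The assertion of Conjecture~\ref{Con} holds for $h\le3p/5$, and also for $h\le2p/3-Cp^{3/4}\log p$, where $C$ is an absolute constant. The conjecture itself is true for $p<61$, but it is false for $p=61$ and for infinitely many other primes.
\end{theorem}

\section{Background and Results}
Let $q,r>p$ be distinct primes. Interchanging them if necessary, we may define integers $a$ and $b$ by
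\begin{equation}\label{ab}
aq\equiv\pm1,\quad br\equiv\pm1\pmod p,\qquad 1\le a\le b<p/2.
\end{equation}
These are the parameters in the upper bounds of Bachman \cite{Ba1} and Bzd\c{e}ga \cite{Bz}. Large heights turn out to occur only when $qr\equiv\pm1$ or $\pm3\pmod p$. Accordingly, for $D=1,3$ we introduce the disjoint sets
\[
\CP_D\coloneqq\{(a,b):1\le a\le b<p/2,\ Dab\equiv\pm1\ (\mathrm{mod}\ p)\}.
\]
Put $\nu\coloneqq\lceil p/3\rceil$, and attach two numbers $\lambda\le\mu$ to each pair:
\begin{align*}
\mu(a,b)&\coloneqq\min(a+b,p-b), & \lambda(a,b)&\coloneqq\mu(a,b) &&\text{on }\CP_1,\\
\mu(a,b)&\coloneqq\min(a+\nu,p-b), & \lambda(a,b)&\coloneqq\mu(a,b)-\max(0,a-\nu) &&\text{on }\CP_3.
\end{align*}
Let $L(p)$ be the maximum of $\lambda$ on $\CP_1\cup\CP_3$. Our main result is the following.

\begin{theorem}\label{TM}
For every odd prime $p$,
\begin{equation}\label{main}
\CH(p)=\{1,2,\dots,L(p)\}\cup\{\mu(a,b):(a,b)\in\CP_3\}.
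\end{equation}
Each element of $\CH(p)$ is attained with arbitrarily large primes $q$ and $r$.
\end{theorem}

Thus Conjecture~\ref{Con} holds for $p$ exactly when the set \eqref{main} has no gaps.

\begin{example}\label{Ex}
Let $p=61$, so that $\nu=21$. A pair in $\CP_1$ with $\mu\ge37$ must have $19\le b\le24$ and $37-b\le a\le b$. For these $b$, the solutions $a<p/2$ of $ab\equiv\pm1$ are $16,3,29,25,8,28$, so there is no such pair. A pair in $\CP_3$ with $\mu\ge37$ must have $16\le a\le b\le24$. For $b=16,\dots,24$, the solutions of $3ab\equiv\pm1$ are $14,6,26,15,1,30,12,23,11$. This leaves only $(23,23)$, with $\mu=38$ and $\lambda=36$. Hence
\[
\CH(61)=\{1,2,\dots,36\}\cup\{38\}.
\]
\end{example}

Theorem~\ref{TI} follows from Theorem~\ref{TM} and the next three corollaries.

\begin{corollary}\label{C1}
We have $L(p)\ge\lfloor3p/5\rfloor$ and $L(p)=2p/3+O(p^{3/4}\log p)$.
\end{corollary}

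\begin{corollary}\label{C2}
The least prime for which Conjecture~\ref{Con} fails is $61$.
\end{corollary}

\begin{corollary}\label{C3}
For large $x$, there are $\gg x/\log^4x$ primes $p\le x$ such that $\CH(p)$ contains no integer $h$ with
\[
M(p)-\sqrt p/\log^3p\le h<M(p).
\]
There are also $\gg x/\log^4x$ primes $p\le x$ for which Conjecture~\ref{Con} is true.
\end{corollary}

Let us indicate what is taken from earlier work. We use Theorem~\ref{TB} for the heights up to $(p+1)/2$. We start from Bachman's formula for the coefficients \cite[Lemma 2]{Ba2} and rewrite it by means of a three-valued function studied by Bzd\c{e}ga \cite{Bz}. A geometric approach to the case of large $q$ was taken earlier by Duda \cite{Du}. The large coefficients belonging to $\CP_1$ are essentially those of Gallot and Moree \cite{GM}, and the computed value $A(19\cdot53\cdot859)=12$ in \cite{GMW} belongs to the pair $(5,5)\in\CP_3$.

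The proof has two parts. First, a midpoint argument shows that all heights above $3(p+1)/5$ come from $\CP_1$ or $\CP_3$. Second, for each such pair we follow the height as a function of a real parameter. It can be lowered from $\mu$ in unit steps, except that for some pairs in $\CP_3$ it drops at once from $\mu$ to $\lambda$. This drop is the source of the gaps.

The corollaries are deduced in Section 3, and Theorem~\ref{TM} is proved in Sections 4 and 5.

\section{Proofs of Corollaries}
We begin with an arithmetic lemma that does not depend on Theorem~\ref{TM}.

\begin{lemma}\label{Lcover}
Every pair has $\mu\le2p/3$. If $p\le13$, some pair in $\CP_1$ has $\mu=\lfloor2p/3\rfloor$. If $p\ge17$, some pair in $\CP_1$ has $\mu\ge\lfloor3p/5\rfloor$, and the right side of \eqref{main} contains $\lfloor3(p+1)/5\rfloor$ unless $p=61$.
\end{lemma}
\begin{proof}
On $\CP_1$ we have $3\mu\le(a+b)+2(p-b)\le2p$. On $\CP_3$ the inequality $\mu>2p/3$ would force $a=b=(p-1)/3$, and this pair is not in $\CP_3$. For $p=3,5,7,11,13$, take $(1,1)$, $(2,2)$, $(2,3)$, $(3,4)$, $(5,5)$, respectively.

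For larger $p$ use the following pairs, with the signs that make them integral.
\[
\begin{array}{c|c|c|c|c|c}
p\bmod5&p\ge&a&b&D&\mu\\ \hline
1&31&(p\pm5)/3&(2p+3)/5&1&(3p-3)/5\\
1&71&(3p-3)/10&(p\pm10)/3&1&\ge(3p+2)/5\\
2&37&(p\pm5)/4&(2p-4)/5&1&\ge(3p-1)/5\\
3&23&(p\pm5)/4&(2p+4)/5&1&(3p-4)/5\\
3&23&(p\pm5)/3&(2p-1)/5&3&(3p+1)/5\\
4&29&(p\pm5)/3&(2p-3)/5&1&(3p+3)/5
\end{array}
\]
(In the second row the minus sign occurs only for $p\ge151$.) What remains is covered by $(5,7)\in\CP_1$ for $p=17$, by $(7,8)\in\CP_1$ and $(5,5)\in\CP_3$ for $p=19$, by $(8,9)\in\CP_3$ for $p=31$, and by $(11,15)\in\CP_1$ for $p=41$.
\end{proof}

\subsection{Proof of Corollary~\ref{C1}}
Lemma~\ref{Lcover} gives $\lfloor3p/5\rfloor\le L(p)\le2p/3$. A square of side $\ell$ in $[0,p)^2$ contains $\ell^2/p+O(\sqrt p\log^2p)$ solutions of $ab\equiv1\pmod p$, by \cite[Lemma 1]{CGMZ}. So for large $p$ there is a pair in $\CP_1$ with $a,b=p/3+O(p^{3/4}\log p)$, and the claim follows.

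\subsection{Proof of Corollary~\ref{C2}}
By Example~\ref{Ex}, it suffices to rule out a gap when $p<61$. A gap requires a pair in $\CP_3$ with $\mu\ge L(p)+2$. Then $a\ge\nu+2$ and $p-b>3p/5+1$. The integers $\alpha=3a-p$ and $\beta=3b-p$ are congruent modulo 3 and satisfy
\[
7\le\alpha\le\beta<p/5-3<9.
\]
Hence $p>50$ and $\alpha=\beta\in\{7,8\}$. But $p$ divides $\alpha\beta\pm3\in\{46,52,61,67\}$, which is impossible.

\subsection{Proof of Corollary~\ref{C3}}
As in \cite{CGMZ}, we use primes $p$ for which a fixed shift of $p$ has a divisor near $\sqrt p$. Fix $j\in\{3,9\}$, and let $\Lambda$ be the von Mangoldt function. A special case of a theorem of Assing, Blomer and Li \cite[Theorem 2.1]{ABL} states that there is $\delta>0$ such that, for $Q\le x^{1/2+\delta}$ and every $B>0$,
\[
\sum_{\substack{\alpha\le Q\\ \alpha\equiv2\ (3)}}\Biggl(\sum_{\substack{n\le x\\ n\equiv j\ (\alpha),\ n\equiv1\ (3)}}\Lambda(n)-\frac1{\varphi(3\alpha)}\sum_{\substack{n\le x\\(n,3\alpha)=1}}\Lambda(n)\Biggr)\ll_B\frac x{\log^Bx}.
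\]
Let $N$ be large and put $\Delta=N/\log^3N$. Take differences in $Q$ and in $x$ and apply the prime number theorem. We obtain $\gg\Delta^2/\log N$ pairs $(\alpha,\beta)$ such that
\[
N<\alpha\le N+\Delta,\qquad\alpha\equiv\beta\equiv2\pmod3,
\]
and $p=\alpha\beta+j$ is a prime in $(N^2,N^2+N\Delta]$. Here $N-2\Delta<\beta\le N+\Delta$. The numbers $(p+\alpha)/3$ and $(p+\beta)/3$, in increasing order, form a pair with $\mu\ge(2p-N-\Delta)/3$. It lies in $\CP_3$ if $j=3$ and in $\CP_1$ if $j=9$.

Put $K=N+4\Delta$, and call any other pair $(a',b')\in\CP_1\cup\CP_3$ with $\mu\ge(2p-K)/3$ a rival. We show that rivals are rare. For a rival, the integers $\alpha'=3a'-p$ and $\beta'=3b'-p$ are $\equiv2\pmod3$, so
\[
\alpha'\beta'=kp\pm3\quad\text{or}\quad kp\pm9,\qquad k\equiv1\pmod3.
\]
We have $\alpha'\le\beta'\le K$, and also $\alpha'\ge-K-2$ on $\CP_3$ and $\alpha'+\beta'\ge-K$ on $\CP_1$. Hence either $k=1$ and $|\alpha'|,|\beta'|\le K+2$, or $k=-2$, $|\alpha'|\le2K$ and $0<\beta'\le K$. In both cases $m=|\beta'|$ is $N+O(\Delta)$, and $\alpha'\beta'=k\alpha\beta+l$ with $l$ bounded.

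Suppose that $l\ne0$. For $(l',m')=1$, the congruence $xy\equiv l'\pmod{m'}$ has $O(\ell^2/m'+m'^{\,1/2+o(1)})$ solutions in a square of side $\ell<m'$; see \cite[Section 3.1]{Sh}. The congruence $k\alpha\beta\equiv-l\pmod m$ reduces to boundedly many of these on distributing the factor $(l,m)$ among $k,\alpha,\beta$ and cancelling it. Summing over $m$, we get $O(\Delta^3/N)$ pairs $(\alpha,\beta)$.

Suppose that $l=0$. Then $k=1$ and $\alpha\beta=m|\alpha'|$. Moreover $m\ne\alpha,\beta$, since the signs of $\alpha'$ and $\beta'$ are fixed by their residues modulo 3. We may therefore write
\[
\alpha=d_1e_1,\quad m=d_1e_2,\quad\beta=d_2e_2,\quad|\alpha'|=d_2e_1\qquad[d_1\ne d_2,\ e_1\ne e_2].
\]
All four products are $N+O(\Delta)$, so $e_1\ll\Delta$. Given $e_1$, there are $O(e_1\Delta/N)$ choices of $e_2$ and $O(\Delta/e_1)$ choices of each $d_i$. This gives $O(\Delta^3N^{-1}\log N)$ pairs.

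Thus $\gg\Delta^2/\log N$ pairs $(\alpha,\beta)$ have no rival, and a prime arises from at most two of them. For such a prime, $M(p)$ is the value of $\mu$ on our pair. If $j=9$, then $M(p)=L(p)$ and the conjecture holds. If $j=3$, our pair has $\lambda=(2p-\alpha-\beta+2)/3<(2p-K)/3$, so $\CH(p)$ misses $[M(p)-\Delta,M(p))$. We finish by summing over $\gg\log^3x$ disjoint intervals $(N^2,N^2+N\Delta]$ in $(x/2,x]$.

\section{Preliminaries}
Let $p\ge11$ and $1\le a\le b<p/2$. We write $[\,\cdot\,]$ for the indicator of a condition. A \emph{point} is a triple $w=(x,y,z)\in\Z\times\R^2$ taken modulo $p$. With its coordinates reduced to $[0,p)$, put
\[
u=[y\ge p-a],\qquad v=[z\ge p-b],\qquad F=\lfloor(x+y+z)/p\rfloor,
\]
and
\begin{equation}\label{G}
G(w)\coloneqq\begin{cases}
1+uv-F, &x\in I_1\coloneqq[0,a)\\
-u(1-v), &x\in I_2\coloneqq[a,b)\\
(1-u)(1-v)+F-2, &x\in I_3\coloneqq[b,a+b)\\
uv, &x\in I_4\coloneqq[a+b,p).
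\end{cases}
\end{equation}
We say that $w$ lies in $I_k$ if $x$ does. In $I_1$, $uv=1$ implies $F\ge1$, and $F=2$ implies $uv=1$. In $I_3$, $F=0$ implies $u=v=0$, and $u=v=0$ implies $F\le1$. Hence $G\in\{0,1\}$ in $I_1\cup I_4$ and $G\in\{-1,0\}$ in $I_2\cup I_3$. A point is \emph{good} if $G$ takes the larger of its two possible values, and \emph{bad} otherwise. From \eqref{G} we read off the following rule.
\begin{equation}\label{rule}
\parbox{0.8\textwidth}{A point with $u\ne v$ that has $F=1$ or lies in $I_4$ is bad, unless it has $u=0$ and lies in $I_2$.}
\end{equation}

\begin{definition}
A \emph{step} is a point $g=(c,\omega,-c-\omega)$ with $c\equiv\pm ab\pmod p$. A \emph{configuration} with step $g$ is a sequence of points
\[
w_i=(x_i,y_i,z_i)\equiv w_0+ig\qquad[0\le i<p].
\]
Its \emph{sum} is $S=\sum_iG(w_i)$, and $J$ is the set of $i$ for which $w_i$ is good and lies in $I_4$. The largest sum of a configuration with step $g$ is denoted by $H(g)$.
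\end{definition}

In a configuration, $x_i$ runs through all residues modulo $p$, and the number $T=x_i+y_i+z_i-pF(w_i)\in[0,p)$ is constant. Therefore
\begin{equation}\label{count}
-b\le S=p-b-\#\{\text{bad points}\}=a+|J|-\#\{\text{bad points outside }I_4\},
\end{equation}
and in particular
\begin{equation}\label{J}
|J|\ge S-a\ge S-b\ge2S-p.
\end{equation}
At most $a+b$ of the points have $u=v=1$, because such a point has $x\in(T,T+a+b]$ modulo $p$. Note also that $F=2$ on $J$. Finally, since $|I_1|=|I_3|$, adding a constant to all values of $F$ in \eqref{G} does not change $S$.

\begin{lemma}\label{Lmodel}
Let $q,r>p$ be distinct primes satisfying \eqref{ab}. Let $c$, $c'$, $c''$ be inverses of $qr$, $pr$, $pq$ modulo $p$, $q$, $r$, respectively, and put
\begin{equation}\label{step}
g=\Bigl(c,\ \frac{pc'}q,\ \frac{pc''}r-\frac1{qr}\Bigr).
\end{equation}
Consider all configurations with step $g$ such that $qy_0\in1+p\Z$ and $rz_0\in2+p\Z$. Up to a common sign, their sums are the coefficients of $\Phi_{pqr}$, together with $0$.
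\end{lemma}
\begin{proof}
Write each integer uniquely as
\[
n=e_1(n)qr+e_2(n)pr+e_3(n)pq-f(n)pqr,
\]
with $0\le e_1<p$, $0\le e_2<q$ and $0\le e_3<r$, and put $\chi(n)=[f(n)=0]$. Modulo $x^{pqr}$ we have
\[
\Phi_{pqr}(x)\equiv(1+x+\dots+x^{p-1})(1-x^q)(1-x^r)\sum_n\chi(n)x^n.
\]
Choose $Q=\pm q$ and $R=\pm r$ with $e_1(Q)=b$ and $e_1(R)=a$. For $-2q-r\le n_0<pqr-2q-r$, the sum
\begin{equation}\label{chi}
\sum_{n_0\le n<n_0+p}\bigl(\chi(n)-\chi(n-Q)-\chi(n-R)+\chi(n-Q-R)\bigr)
\end{equation}
is the sign of $QR$ times the coefficient of $x^m$, where $m=n_0+p-1+q[Q<0]+r[R<0]$. These $m$ are less than $pqr$ and cover $[-1,\varphi(pqr)]$. All arguments in \eqref{chi} lie between $-pq-qr-rp$ and $pqr$. In that range $f\in\{0,1,2\}$, so $\chi=(f-1)(f-2)/2$.

For $n=n_0+i$, put
\[
w_i=\Bigl(e_1(n),\ \frac{pe_2(n)+1}q,\ \frac{pe_3(n)+2-i/q}r\Bigr).
\]
As $n_0$ varies, these are exactly the configurations in the statement. The coordinates of $w_i$ add up to $pf(n)+(n_0+2q+r)/(qr)$, so $F=f(n)$. Since $pe_2(R)=(p-a)q\pm1$ and $pe_3(Q)=(p-b)r\pm1$, we have $u=[e_2(n)\ge e_2(R)]$ and $v=[e_3(n)\ge e_3(Q)]$. Also $f(Q)=f(R)=1$ and $e_2(Q)=e_3(R)=0$. Subtraction with carries now gives
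\begin{gather*}
f(n-R)=F-u+[x_i<a],\qquad f(n-Q)=F-v+[x_i<b],\\
f(n-Q-R)=F-u-v+[x_i<a+b].
\end{gather*}
Substituting these into $\chi=(f-1)(f-2)/2$ shows that the summand in \eqref{chi} is $G(w_i)$.
\end{proof}

Since $S\ge-b>-p/2$, a height exceeding $p/2$ is the largest of the sums in Lemma~\ref{Lmodel}. The next lemma goes in the other direction.

\begin{lemma}\label{Lreal}
Let $g$ be a step with $\omega$ irrational and $H(g)>p/2$. Then $A(pqr)=H(g)$ for some arbitrarily large primes $q$ and $r$.
\end{lemma}
\begin{proof}
The values of $u$ and $v$ and the differences $F(w_i)-F(w_0)$ are determined by $x_0$ and the two sequences $\lfloor y_0+i\omega\rfloor$ and $\lfloor z_0-i\omega\rfloor$, $0\le i<p$. Hence so is $S$. As functions of $y_0$ and $z_0$, these sequences change at the numbers $k\mp i\omega$, $k\in\Z$. For each sign these numbers are distinct, and they keep their order under a small change of $\omega$. So the maximum $H$ is constant near $\omega$, and it is attained throughout a fixed open set of pairs $(y_0,z_0)$.

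Take a large prime $q$ with $aq\equiv1\pmod p$, and an integer $c'$ prime to $q$ with $pc'/q$ close to $\omega$. By Dirichlet's theorem there are arbitrarily large primes $r$ with $cqr\equiv1\pmod p$ and $c'pr\equiv1\pmod q$. Then \eqref{ab} holds, and the starting points allowed in Lemma~\ref{Lmodel} meet the open set above.
\end{proof}

\section{Proof of Theorem~\ref{TM}}
\subsection{Reduction to Two Cases}
We first show that a large sum forces the points of $J$ onto a line.

\begin{lemma}\label{Lline}
Suppose that $S>3(p+1)/5$, or that $p=61$ and $S=37$. Then $J$ is an arithmetic progression with difference $D\in\{1,3\}$, and $(a,b)\in\CP_D$. After reversing the configuration if necessary, the reduced triples $w_i$, $i\in J$, advance by a constant vector $(1,-\sigma,\sigma-1)\in\R^3$. In particular,
\begin{equation}\label{slope}
|\sigma|(|J|-1)<a\quad\text{and}\quad|1-\sigma|(|J|-1)<b.
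\end{equation}
\end{lemma}
\begin{proof}
Let $E$ be the set of integers of the form $(i+j)/2$, with $i,j\in J$, that do not belong to $J$. We bound $|E|$ from above and from below.

Lift $g$ to a vector in $\R^3$ with coordinate sum 0, and label each $i\in J$ by the vector $(w_i-w_0-ig)/p\in\Z^3$ modulo 2. If $i,j\in J$ have the same parity, then
\[
w_{(i+j)/2}\equiv\tfrac12(w_i+w_j)+\tfrac p2\epsilon,
\]
where $\epsilon$ is the sum of their labels. Since $F$ is constant on $J$, $\epsilon$ has an even number of ones. If $\epsilon=0$, then $(i+j)/2\in J$, by convexity. If $\epsilon=(0,1,1)$, the point lies in $I_4$ and has $u=v=0$. If $\epsilon=(1,0,1)$ or $(1,1,0)$, the point has $u\ne v$. It then has $F=1$ if $x_i+x_j\ge p$, and it lies in $I_4$ otherwise. So $(i+j)/2\in E$ exactly when the labels differ. By \eqref{rule}, every point of $E$ is bad unless it has $u=0$ and lies in $I_2$. Hence \eqref{count} gives
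\begin{equation}\label{Eup}
|E|\le(p-b-S)+(b-a)=p-a-S.
\end{equation}

Next we claim that $J$ is a progression with odd difference, or else
\begin{equation}\label{Elow}
|E|\ge|J|/2-1.
\end{equation}
Split $J$ by parity into $J_0$ and $J_1$, with $|J_0|\ge|J_1|$. If $J_0$ carries more than one label, let $B$ be the part with one given label and $C$ the rest. Then $|E|\ge|B+C|\ge|J_0|-1$. Otherwise all midpoints of elements of $J_0$ lie in $J$, so $|J_1|\ge|J_0|-1$. If equality holds, then $|J_0+J_0|\le2|J_0|-1$. Thus $J_0$ is a progression, and $J$ is obtained from it by inserting the midpoints. If $|J_1|=|J_0|$, we may assume that $J_1$ also carries a single label. Then the parities alternate along $J$, and each inner element is the midpoint of its neighbours. This proves the claim.

Suppose that \eqref{Elow} holds. With \eqref{J} and \eqref{Eup} it gives
\begin{equation}\label{3S}
3S\le2p-a+2.
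\end{equation}
The pairs $(i,y_i)$, $i\in J$, belong to a translate of the lattice generated by $(1,\omega)$ and $(0,p)$, and they lie in a rectangle of area $(p-1)a$. If they are not collinear, Pick's theorem gives $(|J|-2)p/2<pa$, that is, $|J|\le2a+1$. If they are collinear, let $(d,\eta)$, $d>0$, be the primitive lattice vector along their line. If $d$ were even, we would have $|E|\ge|J|-1$ and hence $2S\le p+1$, by \eqref{J} and \eqref{Eup}. So $d$ is odd. Then $u=1$ on $E$, all of $E$ is bad, and
\begin{equation}\label{col}
S\le p-b-|J|/2+1.
\end{equation}

If $|J|\ge2a+2$, then \eqref{col} and $|J|\le a+b$ give $S\le p-|J|$. Since also $S\le a+|J|\le\frac32|J|-1$, we get $5S\le3p-2$, which is false. Therefore $|J|\le2a+1$ and $S\le3a+1$, and \eqref{3S} gives $10S\le6p+7$. This leaves only the case
\begin{equation}\label{61}
p=61,\quad S=37,\quad a\in\{12,13\},\quad b\le24,\quad|J|\ge37-a\ge24,
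\end{equation}
which we exclude at the end of the proof.

So $J$ is a progression with odd difference $D$. Along $J$, the second differences of $y_i$ and $z_i$ are multiples of $p$ smaller than $2b$ in absolute value, so they vanish. As the coordinate sum is constant, $w_i$ advances by a constant vector. Its first coordinate $e$ satisfies $e\equiv Dc\pmod p$ and $e\neq0$. If $|e|\ge2$, then $|J|\le(p-a-b+1)/2$ and $S\le(p+1)/2$. Hence $e=\pm1$. If $D\ge5$, then $|J|\le(p+4)/5$, and \eqref{J} gives $5S\le3p+2$. This is possible only for $p=61$, with $D=5$ and $a=b=24$. But $5\cdot24^2\equiv13\pmod{61}$, contrary to $e=\pm1$. Thus $D\in\{1,3\}$ and $(a,b)\in\CP_D$.

It remains to exclude \eqref{61}. Suppose first that the pairs $(i,y_i)$ are collinear. Then $d=1$ and $|\eta|<1$, while \eqref{col} and $|J|\le a+b$ force $a=b=13$. So $c\equiv\pm14$, and the third coordinate of $g$ has absolute value between 13 and 15 modulo 61. Elements of $J$ are then at least 3 apart, contrary to $|J|\ge24$.

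Otherwise the convex hull of the pairs is a lattice polygon. Let it have $m$ interior and $m'$ boundary lattice points. Then $m+m'\ge24$, and $2m+m'\le27$ by Pick's theorem, so $m\le3$. Scott's inequality \cite{Sc} states that $m'\le2m+7$ if $m\ge1$. Hence $m=0$. A convex lattice polygon with more than six lattice points, none interior, has all of them on two adjacent lattice lines \cite{Ra}. Let $(d,\eta)$ be the primitive direction of these lines, so that their vertical distance is $61/d$. One line carries at least 12 of our pairs, so $d\le5$ and $|\eta|<a/11$.

If $ad<61$, the two parts of $J$ lie in intervals more than $11(61-ad)/a$ apart. Then $J$ has diameter greater than $22d+671/a-11d>60$, which is absurd. Thus $a=13$ and $d=5$, and \eqref{Eup} and \eqref{Elow} give $|J|=24$ and $|E|=11$. So $J$ consists of two residue classes modulo 5 in $[0,60]$, with at most one element missing. Along a complete class, $x_i$ advances by a constant $e\equiv\pm65b$, and $11|e|\le\min(a+b,p-a-b)\le30$. As $13\le b\le24$, this forces $b=15$ and $e=\pm1$.

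Now $5g$ is congruent to a vector with entries less than 3 in absolute value, so $w_i$ is linear on each of the two parts of $J$. Hence $E$ lies in a single residue class modulo 5, and its $x_i$ lie among 13 consecutive residues. There are only $p-b-S=9$ bad points, so $E$ meets $I_2=[13,15)$ and therefore avoids $I_4=[28,61)$. This gives 9 bad points outside $I_4$, whereas \eqref{count} allows none.
\end{proof}

\subsection{Evaluation of Heights: (Case 1) $(a,b)\in\CP_1$}
\begin{lemma}\label{Lone}
Let $(a,b)\in\CP_1$. Every configuration as in Lemma~\ref{Lline} has $S\le\mu(a,b)$. For every integer $h$ with $p/2<h\le\mu(a,b)$, there is a step $g$ with $\omega$ irrational and $H(g)=h$.
\end{lemma}
\begin{proof}
We first show that if $g=(1,-\sigma,\sigma-1)$ and $0<\sigma<a/b$, then
\begin{equation}\label{box}
S\le\max\bigl(a,\ \#\{i:u=v=1\text{ at }w_i\}\bigr).
\end{equation}
A point $w_i$ with $G=1$ and $uv=0$ lies in $I_1$ and has $F=0$. If $i+b<p$, consider
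\[
w_{i+b}\equiv(x_i+b,\ y_i-\sigma b,\ z_i-(1-\sigma)b),
\]
which lies in $I_3$. The last two entries exceed $-a$ and $-b$, respectively. If both are negative, this point has $u=v=1$ and $G=0$. Otherwise it has $G=-1$. So \eqref{box} holds if $i+b<p$ for every such $i$. If $i+b\ge p$ for one of them, then no later point lies in $I_4$ and every earlier point has $F\le1$. In that case $J$ is empty and $S\le a$.

Now take a configuration as in Lemma~\ref{Lline}. If $0<\sigma<a/b$, then \eqref{box} gives $S\le a+b$. Otherwise \eqref{slope} gives $|J|\le b$, and again $S\le a+b$. Since $S\le p-b$, the first assertion follows.

For the second, choose an irrational $\sigma\in(a/h,a/(h-1))$, so that $\sigma<a/b\le1$. If the indices with $u=1$ are consecutive, there are at most $h$ of them. If not, they are separated by at least $p-a$ other indices, so there are at most $a$ of them. Thus $H(g)\le h$, by \eqref{box}.

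To attain $h$, take $x_0=a+b$, $y_{h-1}=p-a$ and $z_{h-1}=p-b$. We have $\sigma(h-1)<a$ and $(1-\sigma)h<h-a\le b$. So the first $h$ points have $u=v=1$, and they lie in $I_4\cup I_1$ because $h\le p-b$. The other points have $u=v=0$, and every point outside $I_4$ has $F=1$. Hence $S=h$.
\end{proof}

\subsection{Evaluation of Heights: (Case 2) $(a,b)\in\CP_3$}
Throughout this subsection $p\ge17$, $(a,b)\in\CP_3$ and $\mu(a,b)>3p/5$. Put
\[
P=p/3,\qquad s=a-P,\qquad t=b-P.
\]
Then $b<2p/5$ and $a\ge(3p+1)/5-(p+2)/3>7p/30$, that is,
\begin{equation}\label{st}
-\tfrac3{10}P<s\le t<\tfrac15P.
\end{equation}
We study the steps
\[
g_\sigma=\tfrac13(1,-\sigma,\sigma-1)\pm(P,P,P),
\]
where the sign makes the first coordinate an integer. A configuration with step $g_\sigma$ is described by a number $\xi\in\frac13\Z$ and two linear functions $Y$ and $Z$ of a variable $X$, with slopes $-\sigma$ and $\sigma-1$. Its points are
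\[
(X,Y,Z)+k(P,P,P)\qquad[X\in K_k,\ k=0,1,2],
\]
where $K_k\coloneqq[\xi,\xi+P)\cap(\Z-kP)$ has $\nu-1$ or $\nu$ elements. We identify each point with its value of $X$.

Call the description \emph{reduced} if, at all points,
\[
s+t-\tfrac25P<X<\tfrac75P,\quad-s-\tfrac45P<Y<\tfrac95P,\quad-t-\tfrac45P<Z<\tfrac95P.
\]
If also $0\le X+Y+Z<p$, then \eqref{st} gives the following table. The value of $v$ is obtained from that of $u$ on replacing $Y$ and $s$ by $Z$ and $t$.
\begin{equation}\label{tab}
\begin{array}{l|l|l|l}
&\quad x&\quad u&\quad F\\ \hline
K_0,\ X<0&\text{in }I_4&{[Y<0]}&1+u+v\\
K_0,\ X\ge0&X,\text{ not in }I_4&{[Y<0]}&u+v\\
K_1&X+P&{[Y\ge P-s]}&1\\
K_2,\ X<P&X+2P,\text{ in }I_3\cup I_4&{[-s\le Y<P]}&2-[Y\ge P]-[Z\ge P]\\
K_2,\ X\ge P&\text{in }I_1&{[-s\le Y<P]}&1-[Y\ge P]-[Z\ge P]
\end{array}
\end{equation}
Without the condition on $X+Y+Z$, the last column changes by a constant, which does not affect $S$.

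For any $\xi$ and $Y$, let $U_0$, $U_1$, $U_2$ count the points of $K_0$, $K_1$, $K_2$ that satisfy the condition in the column for $u$. For $\sigma>1$, define $X'$ and $X''$ by $Y(X')=P-s$ and $Y(X'')=0$. If $U_2-1\ge P/5$, then $X''>\xi$ and $X'<\xi+P$. Each integer $x\in(X'',X'+P]$ then yields a point $x\in K_0$ counted by $U_0$ or a point $x-P\in K_1$ counted by $U_1$. Thus
\begin{equation}\label{U}
U_0+U_1\ge\Big\lfloor P-\frac{P-s}\sigma\Big\rfloor\ge\lfloor s\rfloor\qquad[\sigma>1,\ U_2-1\ge P/5].
\end{equation}

Call a configuration with step $g_\sigma$ \emph{long} if $S>3p/5$, the conclusion of Lemma~\ref{Lline} holds with this $\sigma$, and $|J|-1\ge3P/5$.

\begin{lemma}\label{Llong}
A long configuration has a reduced description with $J\subset K_2$ and $0\le X+Y+Z<p$. If $\sigma\notin[0,1]$, then no point of $K_0\cup K_1$ has $u=v=1$.
\end{lemma}
\begin{proof}
Choose the description so that $(X,Y,Z)+2(P,P,P)$ is the reduced triple at each point of $J$. Then $X+Y+Z=T$, and
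\begin{equation}\label{onJ}
s+t\le X<P,\quad-s\le Y<P,\quad-t\le Z<P\qquad\text{on }J.
\end{equation}
Every $X$ is at distance less than $2P/5$ from the interval spanned by $J$, and \eqref{slope} gives $|\sigma|,|1-\sigma|<2$. So the description is reduced.

If $\sigma\notin[0,1]$, one of $Y$ and $Z$ increases while the other decreases. Suppose that $u=v=1$ at a point of $K_0$. Then $\min(Y,Z)<0$ for every $X$, so by \eqref{tab} no point of $K_0\cup K_1$ in $I_1$ is good. But $S$ is at most the number of good points in $I_1\cup I_4$. Hence $S\le|K_2|\le\nu$, a contradiction.

Suppose that $u=v=1$ at a point of $K_1$. Then for every $X$ we have $Y\ge P-s$ or $Z\ge P-t$, so no point of $K_0\cup K_1$ in $I_3$ is good. By \eqref{count}, $S$ is also at most the number of good points in $I_3\cup I_4$, and we reach the same contradiction.
\end{proof}

The next lemma accounts for the gaps in $\CH(p)$.

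\begin{lemma}\label{Lgap}
Suppose that $a>P$.
\begin{enumerate}
\item[(i)] If $0<\sigma<1$, then $H(g_\sigma)=p-b=\mu(a,b)$.
\item[(ii)] Let $q,r>p$ be distinct primes satisfying \eqref{ab}, and suppose that $S=A(pqr)$ satisfies the hypothesis of Lemma~\ref{Lline}. Then $S=\mu(a,b)$ or $S\le\lambda(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $\xi=s+t-\frac23$, $Y=\sigma(\eta-X)$ and $Z=(1-\sigma)(\zeta-X)$, with any
\begin{equation}\label{window}
b-1<\eta<b-\tfrac23\quad\text{and}\quad a-1<\zeta<a-\tfrac23.
\end{equation}
Then $-s<Y<P-s$ and $-t<Z<P-t$ at all points, and \eqref{tab} applies. The points of $K_1$ lie in $I_3$ and have $u=v=0$. The points of $K_2$ lie in $I_4\cup I_1$ and have $u=v=1$. On $K_0$ we have $u=[x\ge b]$ and $v=[x\ge a]$. By \eqref{G} every point is good, so $S=p-b$.

(ii) Assume that $S<p-b$, and take a configuration from Lemma~\ref{Lmodel} with sum $S$. By Lemma~\ref{Lline}, after a possible reversal its step is $\frac13(1,-\sigma,\sigma-1)+P\epsilon$, where $\pm\epsilon$ is $(1,1,1)$, $(1,0,-1)$ or $(1,-1,0)$.

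Suppose that $\pm\epsilon=(1,0,-1)$. The two points between consecutive elements of $J$ have the form
\[
(x'-P,\ y',\ z'+P)\quad\text{and}\quad(x''-2P,\ y'',\ z''-P),
\]
where $(x',y',z')$ and $(x'',y'',z'')$ trisect the segment joining the two points of $J$. Both have $u=1$. The first lies in $I_3$ and is good only if $z'<2P$. The second lies in $I_1$, has $F=1$, and is good only if $z''\ge4P-b$. Since $|z'-z''|<b/3<2P-b$, one of the two is bad. Hence $|J|-1\le p-b-S$, and \eqref{J} gives $2S\le p+1$, a contradiction. The case $(1,-1,0)$ is the same with $y$ and $a$ in place of $z$ and $b$.

So the step is $g_\sigma$. The configuration is long, since $|J|\ge S-b\ge2S-p+1$. Multiplying \eqref{step} by 3, we see that
\[
|\sigma|\ge p/q\quad\text{and}\quad|1-\sigma|\ge(p-1)/r.
\]
Suppose that $0<\sigma<1$. In Lemma~\ref{Lmodel} the three starting coordinates are chosen independently. We may therefore take $\xi$ as in (i) and arrange that $Y(b-1)=1/q$ and $0<Z(a-1)\le2/r$. These values are less than $\sigma/3$ and $(1-\sigma)/3$, respectively, so \eqref{window} holds. Then $A(pqr)=p-b$, contrary to our assumption.

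If $\sigma>1$, then by \eqref{U} at least $\lfloor s\rfloor$ points of $K_0\cup K_1$ have $u=1$. They are bad, by Lemma~\ref{Llong}, \eqref{tab} and \eqref{rule}. If $\sigma<0$, the same argument applied to $Z$ gives $\lfloor t\rfloor$ points with $v=1$ and $u=0$. At most $b-a$ of them lie in $I_2$, so again at least $\lfloor s\rfloor$ are bad. In both cases $S\le p-b-\lfloor s\rfloor=\lambda(a,b)$.
\end{proof}

It remains to produce every height between $3p/5$ and $\lambda(a,b)$. Put
\[
W\coloneqq\min(a,\,p-b-|K_2|)+U_2-U_0-U_1,
\]
and let $\Psi(\sigma)$ be the maximum of $W$ over all $\xi$ and all $Y$ of slope $-\sigma$. We show that $\Psi$ moves in unit steps, and then that it agrees with $H(g_\sigma)$. Note that $W>3p/5$ implies
\begin{equation}\label{U2}
U_2\ge W-a\ge(p+2)/5.
\end{equation}

\begin{lemma}\label{Lpsi}
For every integer $h$ with $3p/5<h\le\lambda(a,b)$, there is an irrational $\sigma\in(\frac12,\frac32)$ with $\Psi(\sigma)=h$. If $a>P$, we may take $\sigma>1$.
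\end{lemma}
\begin{proof}
We first find $\sigma$ with $\Psi(\sigma)\ge\lambda(a,b)$. Let $a<P$ and $\frac12<\sigma<1$. Choose $\xi$ so that the first element of $K_2$ is $\xi$ or $\xi+P-\lfloor P\rfloor$. Then $|K_2|=\nu$ or $\nu-1$, respectively. Let $Y$ be just below $P$ at this element. Then $0<Y<P-s$ at all points, so $U_0=U_1=0$ and
\begin{equation}\label{small}
\Psi(\sigma)\ge\min(a,p-b-m)+\min(m,\lceil a/\sigma\rceil)\qquad[m=\nu-1,\nu].
\end{equation}
For $m=\nu$ and $\sigma$ near $\frac12$, the right side is $\lambda(a,b)$.

If $a>P$, take $\sigma$ just above 1, $\xi=\frac13-P$ and $Y=\sigma(\frac16-X)$. Then $U_2=|K_2|$, $U_0=0$ and $U_1=\lfloor s\rfloor$. Since $a+b+|K_2|\ge p$, we get $W=p-b-\lfloor s\rfloor=\lambda(a,b)$.

Next, $\Psi(\sigma)\le3p/5$ for $\sigma$ near $\frac32$. Indeed, suppose that $W>3p/5$. Then \eqref{U} applies, by \eqref{U2}. Also $U_2<a/\sigma+1$, and the minimum in $W$ is at most $(p-|K_2|)/2\le P+\frac13$. Together these give $W<2P/\sigma+\frac73$. As $P>5$, this is less than $9P/5=3p/5$ near $\sigma=\frac32$, a contradiction.

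It now suffices to show that $\Psi(\sigma)-\Psi(\sigma_0)\in\{0,1\}$ for all $\sigma$ near any given $\sigma_0\in(\frac12,\frac32)$. For then, by compactness, any two irrational numbers in this interval are joined by a finite chain of irrational numbers between them along which $\Psi$ changes by at most 1 at a time.

Only $\xi$ modulo 1 matters. Fix it and write $Y=\sigma(\eta-X)$. As a function of $\eta$, $W$ is right-continuous, and it changes by a unit jump at each of the numbers
\[
X\ \ (X\in K_0),\qquad X+\frac{P-s}\sigma\ \ (X\in K_1),\qquad X-\frac s\sigma,\ \ X+\frac P\sigma\ \ (X\in K_2).
\]
If four of these coincide, they are of the four different kinds. Then $a/\sigma\in\Z$ and $P/\sigma\equiv2P\pmod1$. Hence $p/\sigma\in\Z$, so $1/\sigma\in\Z$ and $\sigma=1$, which contradicts $P\notin\Z$. For $\sigma$ near $\sigma_0$ the jumps therefore form clusters of at most three. Between the clusters, $W$ takes the same values as for $\sigma_0$. Inside a cluster, it is within 1 of one of those values. This proves the lemma.
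\end{proof}

\begin{lemma}\label{Lequal}
Let $1<\sigma<\frac32$, or let $\frac12<\sigma<1$ and $a<P$. If $\Psi(\sigma)>3p/5$, then $H(g_\sigma)=\Psi(\sigma)$.
\end{lemma}
\begin{proof}
For the lower bound, take $\xi$ and $Y$ with $W=\Psi(\sigma)$. By \eqref{U2}, every $X$ is within $\frac25P+\frac4{15}$ of the interval spanned by the points counted by $U_2$. So $Y$ satisfies the inequalities required of a reduced description. Since $|\sigma-1|P<P-|t|$, we can choose $Z$ with
\[
\max(0,-t)\le Z<\min(P,P-t)
\]
at all points. Then $v=1$ exactly on $K_2$.

Translating $X$ by an integer does not change $W$. Put $m_k=\lceil\xi+kP\rceil$. Since $|K_0|$ and $|K_1|$ differ by at most 1, we can make $m_1$ an integer nearest to $(a+b)/2$ in such a way that
\[
m_0=m_1-|K_0|\quad\text{and}\quad a+b-m_2=a+b-m_1-|K_1|
\]
differ by at most 1. These two integers do not have opposite signs, and their sum is $a+b+|K_2|-p$. As $a\le m_1\le b$, the description is reduced, $K_0$ avoids $I_3$, and $K_1$ avoids $I_1$. By \eqref{G} and \eqref{tab},
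\[
G\ge[x\in I_1]-u\ \text{ on }K_0,\qquad G\ge-u\ \text{ on }K_1,\qquad G\ge u-[x\in I_3]\ \text{ on }K_2.
\]
Summing these, we obtain
\[
S\ge U_2-U_0-U_1+a-\max(m_0,0)-\max(a+b-m_2,0)=W.
\]

For the upper bound, suppose that a configuration with step $g_\sigma$ has $S\ge\Psi(\sigma)+1$. Then Lemma~\ref{Lline} applies. Its vector is congruent to $3g_\sigma$ and has entries less than $p/2$ in absolute value, so it has the same $\sigma$. By \eqref{J} the configuration is long, and we describe it as in Lemma~\ref{Llong}. Put $B=U_0+U_1$ if $\sigma>1$, and $B=0$ if $\sigma<1$. We shall prove that
\begin{equation}\label{up}
S\le\min(a,\,p-b-|K_2|)+U_2-B.
\end{equation}
The right side is at most $\Psi(\sigma)$. This holds by definition if $\sigma>1$, and by \eqref{small} and $U_2\le\min(|K_2|,\lceil a/\sigma\rceil)$ if $\sigma<1$. So \eqref{up} gives the desired contradiction.

Let $\sigma>1$. The $B$ points counted by $U_0+U_1$ are bad, by Lemma~\ref{Llong}, \eqref{tab} and \eqref{rule}. Applying \eqref{onJ} at the last and first points of $J$, and using \eqref{st}, we find that
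\[
X''\ge s+t+\tfrac35P-\frac s\sigma>0\quad\text{and}\quad X'<\tfrac25P+\frac s\sigma<P+s+t.
\]
So these points lie outside $I_4$. In both ranges of $\sigma$, \eqref{count} and $|J|\le U_2$ now give $S\le a+U_2-B$.

This proves \eqref{up} unless $a+b+|K_2|>p$, as we now assume. Then $t\ge\frac13$. By \eqref{count}, it suffices to find $|K_2|-U_2$ bad points with $u=0$. There are that many points with $u=0$ in $K_2$, but some of them may be good. By \eqref{tab} and \eqref{onJ}, a good one is of one of two kinds:
\begin{itemize}
\item it precedes $J$, with $X<s+t$, $Y\ge P$ and $Z<-t$; or
\item it follows $J$, with $X\ge P$, $Y<-s$ and $Z\ge P$.
\end{itemize}
If $\sigma<1$, then $Z$ decreases and neither kind occurs. Let $\sigma>1$. Replace a point of the first kind by the next point of $K_0$, which is at most $\frac23$ further on. There $X<a$, $Y>0$ and $Z<-t+\frac13\le0$. Replace a point of the second kind by the preceding point of $K_1$. There $x>b$, $Y<P-s$ and $Z>P-\frac13\ge P-t$. The new points are distinct, have $u=0$ and $v=1$, and lie outside $I_2$. They are bad by \eqref{rule}, and \eqref{up} follows.
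\end{proof}

\subsection{Completion}
If $p\le13$, the right side of \eqref{main} is $\{1,\dots,\lfloor2p/3\rfloor\}$, by Lemma~\ref{Lcover}. These heights are attained with arbitrarily large primes by Theorem~\ref{TB} and, for $p=11,13$, by Lemmas~\ref{Lone} and~\ref{Lreal}. There are no others, since $M(p)\le2p/3$. Now let $p\ge17$.

Let $h$ belong to the right side of \eqref{main}. If $h\le(p+1)/2$, Theorem~\ref{TB} applies. Otherwise, by Lemma~\ref{Lreal}, we need only find a step with $\omega$ irrational and $H(g)=h$. If $h\le\mu(a,b)$ for a pair in $\CP_1$, Lemma~\ref{Lone} provides one. If not, then $h>3p/5$ by Lemma~\ref{Lcover}, and some pair in $\CP_3$ has $h\le\lambda(a,b)$ or $h=\mu(a,b)>\lambda(a,b)$. In the first case we use Lemmas~\ref{Lpsi} and~\ref{Lequal}, and in the second Lemma~\ref{Lgap}(i).

Conversely, let $h=A(pqr)$. By Lemma~\ref{Lcover}, $h$ belongs to the right side of \eqref{main} unless $h>3(p+1)/5$ or $(p,h)=(61,37)$. In these cases Lemma~\ref{Lmodel} gives a configuration with $S=h$, and Lemma~\ref{Lline} applies to it. If $D=1$, then $h\le L(p)$, by Lemma~\ref{Lone}. If $D=3$, then $|J|\le\nu$, so $h\le\mu(a,b)$, by \eqref{count}. For $a<p/3$ we have $\mu(a,b)=\lambda(a,b)\le L(p)$. For $a>p/3$, Lemma~\ref{Lgap}(ii) shows that $h=\mu(a,b)$ or $h\le L(p)$. This completes the proof of Theorem~\ref{TM}.

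\end{document}
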